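\documentclass{article}

\usepackage{amsthm, amssymb, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\newtheorem*{defn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\mathrm{Rad}}
\newcommand{\area}{\mathrm{Area}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\covol}{\mathrm{CoVol}}
\newcommand{\cA}{\mathcal{A}}

\title{Asymptotics for the Number of ABC Solutions with Restricted Radical Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $0<a\leq b\leq c\leq 1$. We count the solutions of $A+B+C=0$ in coprime integers of size at most $N$ with $\rad(A)\leq |A|^a$, $\rad(B)\leq |B|^b$, $\rad(C)\leq |C|^c$. Throughout the range $a+b+c>1$ we show that the count is at least $1-o(1)$ times the prediction from local densities. This prediction has size $N^{a+b+c-1}\exp((K+o(1))\sqrt{\log N/\log\log N})$ with $K$ explicit. We also prove Mazur's conjecture on the count when $a\geq 3/8$ and $b+c\geq 3/2$, and for every $a$ when $b+c\geq 8/5$. These regions contain values of $a+b+c$ arbitrarily close to $8/5$, whereas Kane's theorem requires $a+b+c\geq 2$. In their interiors we obtain an asymptotic formula.
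\end{abstract}

\section{Introduction}

The radical $\rad(n)$ of a non-zero integer $n$ is the product of the primes that divide it. The abc-conjecture of Masser and Oesterl\'e predicts that, for each $\epsilon>0$, all but finitely many coprime triples with $A+B+C=0$ satisfy $\rad(ABC)\geq\max(|A|,|B|,|C|)^{1-\epsilon}$. Once the radicals are allowed to exceed this threshold there are many triples, and one may try to count them.

Given $0<a,b,c\leq 1$, a \emph{solution} will mean a triple of non-zero coprime integers with $A+B+C=0$, $|A|,|B|,|C|\leq N$ and
$$
\rad(A)\leq |A|^a,\qquad \rad(B)\leq |B|^b,\qquad \rad(C)\leq |C|^c .
$$
Write $S_{a,b,c}(N)$ for the number of solutions, and put $\lambda=a+b+c$. By symmetry we always assume that $a\leq b\leq c$. The following conjecture is due to Mazur \cite{mazur}; we use the formulation in \cite{kane}.

\begin{conj}\label{mainConj}
If $\lambda>1$, then $S_{a,b,c}(N)=N^{\lambda-1+o(1)}$ as $N\to\infty$.
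\end{conj}

Kane \cite{kane} proved that for $\lambda>1$
\begin{equation}\label{kaneEq}
N^{\lambda-1}(\log N)^{-2}\ll S_{a,b,c}(N)\ll N^{\lambda-1+\epsilon}+N^{1+\epsilon},
\end{equation}
where the lower bound refines unpublished work of Granville. This settles the conjecture for $\lambda\geq 2$. More recently, Bernert, Browning, Lichtman and Ter\"av\"ainen \cite{BBLT} obtained the upper bound $N^{(23\lambda+3)/40+\epsilon}$ for $\lambda\leq 2$. That is stronger than \eqref{kaneEq} for small $\lambda$, but does not reach the conjectured exponent.

We improve both sides of \eqref{kaneEq}. To state the results we first describe the expected number of solutions. A \emph{pattern} is a triple $m=(m_1,m_2,m_3)$ of pairwise coprime positive integers. We write $|m|=m_1m_2m_3$ and $r(m)=\rad(|m|)$. The pattern of $(A,B,C)$ is
$$
\left(\frac{|A|}{\rad(A)},\frac{|B|}{\rad(B)},\frac{|C|}{\rad(C)}\right).
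$$
Let $\Pi$ be the plane $t_1+t_2+t_3=0$ with the measure $dt_1dt_2$, and let $(a_1,a_2,a_3)=(a,b,c)$. A coprime triple in $\Pi$ with pattern $m$ is a solution exactly when it lies in the convex polygon
$$
P_m=\{t\in\Pi:\ |t_i|\leq N \text{ and } |t_i|^{1-a_i}\leq m_i\text{ for } i=1,2,3\}.
$$
The product of the local densities of coprime triples with pattern $m$ is
$$
\delta(m)=\frac{1}{|m|\,r(m)}\prod_{p\mid r(m)}\left(1-\frac1p\right)^2\prod_{p\nmid r(m)}\left(1-\frac{4}{p^2}+\frac{3}{p^3}\right).
$$
So the expected number of solutions is
$$
M(N)=\sum_m\delta(m)\,\area(P_m).
$$
Our lower bound attains this prediction in the whole range of Conjecture \ref{mainConj}.

\begin{thm}\label{lowerThm}
Let $\lambda>1$. Then $S_{a,b,c}(N)\geq (1-O(1/\log N))M(N)$. Moreover
$$
M(N)=N^{\lambda-1}\exp\left((K+o(1))\sqrt{\frac{\log N}{\log\log N}}\right),
$$
where $K=\sqrt8\,(\sqrt{1-a}+\sqrt{1-b}+\sqrt{1-c})$.
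\end{thm}

For a single integer with small radical, a factor of this shape was found by de Bruijn \cite{dB}. It was studied in depth by Robert and Tenenbaum \cite{RT}, and by Br\"udern and Robert \cite{BR} in Mazur's setting. As $a,b,c\to 1/3$, the constant $K$ tends to $4\sqrt3$, which is the constant in the refined abc-conjecture of Robert, Stewart and Tenenbaum \cite{RST}.

For the upper bound, define
$$
\beta(a)=\begin{cases} 8/5 & \text{if } 0<a\leq 3/20,\\ 5/3-4a/9 & \text{if } 3/20\leq a\leq 3/8,\\ 3/2 & \text{if } 3/8\leq a\leq 1.\end{cases}
$$

\begin{thm}\label{upperThm}
Let $\lambda>1$. Then
$$
S_{a,b,c}(N)=\left(1+O\left(\frac{1}{\log N}\right)\right)M(N)+O\left(\min\left\{N^{a+\beta(a)-1+\epsilon},\,N(\log N)^9\right\}\right).
$$
\end{thm}

Comparing the error term with the size of $M(N)$ gives the following.

\begin{cor}\label{mainCor}
Conjecture \ref{mainConj} holds whenever $b+c\geq\beta(a)$. If $b+c>\beta(a)$, or if $\lambda\geq 2$, then $S_{a,b,c}(N)\sim M(N)$.
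\end{cor}

Kane's condition is $b+c\geq 2-a$, so the range is enlarged for every $a<1/2$. For example, the conjecture holds at $(3/8,3/4,3/4)$, where $\lambda=15/8$, and at $(a,4/5,4/5)$ however small $a$ may be.

As in \cite{kane}, we start from the fact that the triples with a given pattern lie in a lattice. Kane's lower bound comes from one lattice, which is adjusted by an idea of Granville so that it has no very short vector. We need to know that almost every lattice has this property. We prove it by choosing a pattern at random and resampling its prime factors a few at a time. A short vector cannot change direction during this process, and yet it is very unlikely to survive to the end.

The lattices account for all solutions except those with large square divisors. To count these we use three tools. The first is Kane's argument with conics. The second is an average over $A$ by means of Dirichlet characters. The third, which is best when there are few values of $A$, is a reduction to cubic Thue equations.

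Section \ref{latticeSec} contains the lattice methods and the proof of Theorem \ref{lowerThm}. Section \ref{squareSec} develops the three tools in turn and combines them to prove Theorem \ref{upperThm}. Throughout, $\lambda>1$ and $N$ is large. Implied constants may depend on $a,b,c$ and on $\epsilon$, an arbitrarily small positive number that may change from line to line.

\section{Lattice Methods}\label{latticeSec}

\subsection{Counting Lattice Points}

The triples in $\Pi$ with pattern $m$ belong to the lattice
$$
\Lambda_m=\{(A_1,A_2,A_3)\in\Z^3\cap\Pi:\ m_i\rad(m_i)\mid A_i\text{ for } i=1,2,3\},
$$
whose covolume is $|m|\,r(m)$. Put
$$
w(m)=\frac{\area(P_m)}{|m|\,r(m)},
$$
so that $\delta(m)\area(P_m)\leq w(m)$. We need a standard variant of \cite[Lemmas 3 and 5]{kane}.

\begin{lem}\label{countLem}
Let $\Lambda$ be a lattice in a plane, and let $P$ be a convex polygon that is symmetric about the origin.
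\begin{enumerate}
\item If $\tau\leq 1$ and $\tau P$ contains a basis of $\Lambda$, then each translate of $\Lambda$ has $(1+O(\tau))\area(P)/\covol(\Lambda)$ points in $P$.
\item Either $\Lambda\cap P$ lies on a line, or it has $O(\area(P)/\covol(\Lambda))$ elements.
\end{enumerate}
\end{lem}
\begin{proof}
In part 1, the fundamental parallelogram centered at the origin lies in $\tau P$. Its translates by the points being counted therefore cover $(1-\tau)P$ and lie in $(1+\tau)P$. Now compare areas. For part 2, recall that in dimension two the successive minima are attained by a basis. So if $P$ contains two independent lattice vectors, then part 1 applies with $\tau=1$.
\end{proof}

A line through the origin contains at most two coprime triples. Hence
\begin{equation}\label{crudeEq}
\#\{\text{solutions with pattern } m\}\ll w(m)+1 .
\end{equation}

\subsection{Random Patterns}

We use Rankin's method to compare $w(m)$ with a probability measure under which different primes are independent. Set
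$$
L=\log N,\qquad L_i=(1-a_i)L,\qquad H=\sqrt{L/\log L},\qquad \sigma=\frac{H}{L}=\frac{1}{H\log L}.
$$
Let $\sigma_i=\sigma\sqrt{2/(1-a_i)}$ if $a_i<1$, and let $\sigma_i=L^{-1/4}$ if $a_i=1$. In both cases $\sqrt2\,\sigma\leq\sigma_i\leq 1/2$. Define
$$
\mu(m)=\frac{1}{Z\,r(m)\,m_1^{\sigma_1}m_2^{\sigma_2}m_3^{\sigma_3}},\qquad
Z=\prod_p\left(1+\frac1p\sum_{i=1}^3\frac{1}{p^{\sigma_i}-1}\right).
$$
This is a probability measure on patterns, and the $p$-parts of a random pattern are independent. We will use the estimates
\begin{equation}\label{primeEq}
\sum_{p\leq\sqrt L}\log\left(1+\frac{9}{\sigma p\log p}\right)=o(H),\qquad
\sum_{p>\sqrt L}\frac{1}{p\log p}=\frac{2+o(1)}{\log L}.
\end{equation}
In the first sum each term is at most $\log(\sqrt L/p)+O(\log\log L)$, so the total is $O(\sqrt L\log\log L/\log L)$ by Chebyshev's bound. The second estimate follows from Mertens' theorem by partial summation.

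\begin{lem}\label{sizeLem}
There is a constant $\gamma>0$ such that, uniformly in $m$,
\begin{equation}\label{weightEq}
w(m)\leq N^{\lambda-1}e^{(K+o(1))H}\,\mu(m)\exp\left(-\gamma\max_i|\log m_i-L_i|\right).
\end{equation}
Furthermore, $M(N)=N^{\lambda-1}e^{(K+o(1))H}$.
\end{lem}
\begin{proof}
Choose $0<\gamma<1/2$ with $(1+\gamma)(1-a)<1$ and $(1+\gamma)(3-\lambda)<2$. Then $\prod_i|t_i|^{-(1+\gamma)(1-a_i)}$ is integrable over the hexagon $\max|t_i|\leq 1$ in $\Pi$. For any $\nu_i\in[0,1+\gamma]$, the function $\prod_i(m_i|t_i|^{a_i-1})^{\nu_i}$ is at least $1$ on $P_m$. Integrating it gives
$$
\area(P_m)\ll N^2\prod_i(m_ie^{-L_i})^{\nu_i}.
$$
Take $\nu_i=1-\sigma_i$, except that for one index maximizing $|\log m_i-L_i|$ we take $1-\sigma_i\pm\gamma$ with the favorable sign. The result is
$$
w(m)\ll N^{\lambda-1}Z\,e^{\sum_i\sigma_iL_i}\mu(m)\exp\left(-\gamma\max_i|\log m_i-L_i|\right).
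$$
Since $p^{\sigma_i}-1\geq\sigma_i\log p$, we see from \eqref{primeEq} that
$$
\log Z\leq\sum_i\frac{2}{\sigma_i\log L}+o(H).
$$
Both $2/(\sigma_i\log L)$ and $\sigma_iL_i$ equal $H\sqrt{2(1-a_i)}+o(H)$. This proves \eqref{weightEq}. Summing over $m$ gives the upper bound for $M(N)$.

For the lower bound, let $k_i=\lfloor H\sqrt{2(1-a_i)}\rfloor$. Consider pairwise coprime integers $n_i\leq e^{L_i}$ such that $n_i$ has exactly $k_i$ distinct prime factors, all in $I=(\sqrt L,\exp(L^{1/4})]$. Multiplying $n_1,n_2,n_3$ by powers of $2,3,5$ respectively, we obtain a pattern with $e^{L_i}\leq m_i\leq 5e^{L_i}$. Different triples give different patterns. For these patterns $\area(P_m)=3N^2$, so
$$
M(N)\gg N^{\lambda-1}\sum_{n_1,n_2,n_3}\ \prod_{p\mid n_1n_2n_3}\frac{(1-1/p)^2}{p}.
$$
If $a_i=1$ then $n_i=1$, and we omit this index below. Otherwise, any $k_i$ primes of $I$ have product $e^{o(L)}$. By comparison with the volume of a simplex, the number of $n_i$ having exactly these prime factors is at least $((1-o(1))L_i)^{k_i}/(k_i!\prod\log p)$.

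Now choose the primes one at a time. The sum of $(1-1/p)^2/(p\log p)$ over $I$ is $(2+o(1))/\log L$, and this remains true after deleting any $O(H)$ terms. Dividing by the number of orderings and using Stirling's formula, we get
$$
M(N)\gg N^{\lambda-1}\prod_i\frac{1}{(k_i!)^2}\left(\frac{(2-o(1))L_i}{\log L}\right)^{k_i}=N^{\lambda-1}\prod_i e^{(2+o(1))k_i}.
$$
As $2\sum_ik_i=KH+O(1)$, the lemma follows.
\end{proof}

Fix $\eta=\min(a,\lambda-1)/4$. Then fix $0<\epsilon_0\leq\eta/100$ such that $\epsilon_0\leq\eta(1-a_i)/4$ whenever $a_i<1$. Let $J=\lceil 60/\epsilon_0\rceil$. Divide the primes into $J$ \emph{blocks} by placing the $n$-th prime in block $n\bmod J$. Write $D_k(m)$ for the largest divisor of $|m|$ composed of primes in block $k$.

\begin{lem}\label{tailLem}
Let $D(m)$ be any of $r(m)$, $D_k(m)$, or $\gcd(|m|,n)$ for a given integer $1\leq n\leq N^3$. Then $\mu\{m:D(m)>N^{\epsilon_0}\}\leq e^{-\epsilon_0H/2}$ for large $N$, uniformly in $n$.
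\end{lem}
\begin{proof}
In each case $v_p(D(m))=f_p(v_p(|m|))$ for a function with $0\leq f_p(j)\leq j$. For $j\geq1$, the probability that $v_p(|m|)=j$ is at most $3p^{-1-\sqrt2\sigma j}$. We also have
$$
p^{\sigma f_p(j)}-1\leq p^{\sigma j}\min(1,\sigma f_p(j)\log p),\qquad
\sum_{j\geq1}p^{-(\sqrt2-1)\sigma j}\leq\frac{3}{\sigma\log p}.
$$
By independence,
$$
\mathbb{E}\,D^\sigma\leq\prod_p\left(1+\frac9p\min\left(\frac{1}{\sigma\log p},\ \sup_jf_p(j)\right)\right).
$$
The primes up to $\sqrt L$ contribute $e^{o(H)}$ by \eqref{primeEq}. Consider the larger primes.

For $r(m)$ we have $f_p\leq 1$, and they contribute $L^{O(1)}$. For $\gcd(|m|,n)$ we have $f_p\leq v_p(n)$. Since $n$ has at most $6L/\log L$ prime factors above $\sqrt L$, counted with multiplicity, they contribute $\exp(O(\sqrt L/\log L))=e^{o(H)}$. For $D_k(m)$ only every $J$-th prime occurs. As $1/(p\log p)$ is decreasing, \eqref{primeEq} bounds their contribution by $e^{(18/J+o(1))H}$.

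Thus $\mathbb{E}\,D^\sigma\leq e^{\epsilon_0H/2}$ in all cases. Since $N^{\epsilon_0\sigma}=e^{\epsilon_0H}$, Markov's inequality finishes the proof.
\end{proof}

\subsection{Short Vectors}

\begin{defn}
A pattern is \emph{regular} if $|\log m_i-L_i|\leq\epsilon_0L$ for all $i$, and $r(m)$ and all the $D_k(m)$ are at most $N^{\epsilon_0}$. A non-zero vector is \emph{short} if its entries are at most $N^{2-\lambda+\eta}$ in absolute value. A regular pattern is \emph{degenerate} if $\Lambda_m$ contains a short vector, and \emph{good} otherwise.
\end{defn}

The next lemma is the main step toward Theorem \ref{lowerThm}.

\begin{lem}\label{goodLem}
There is a constant $\gamma'>0$ such that the sum of $w(m)$ over all patterns that are not good is at most $e^{-\gamma'H}M(N)$.
\end{lem}
\begin{proof}
Lemmas \ref{sizeLem} and \ref{tailLem} deal with the patterns that are not regular. Let $\varpi$ be the $\mu$-measure of the set of degenerate patterns. By Lemma \ref{sizeLem}, it is enough to show that
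\begin{equation}\label{degEq}
\varpi^{2^J}\leq e^{-\epsilon_0H/2}.
\end{equation}

Choose $m$ and $m'$ independently according to $\mu$. For a set $E$ of blocks, let $m^E$ be the pattern that agrees with $m'$ at the primes in these blocks and with $m$ at all other primes. The measure $\mu$ is a product over the $J$ blocks. Applying the Cauchy--Schwarz inequality once for each block gives the familiar box inequality
$$
\Pr(m^E\text{ is degenerate for every }E)\geq\varpi^{2^J}.
$$
Suppose that this event occurs.

Let $E$ and $E'$ differ in one block, and let $m^\circ$ be obtained from $m^E$ by deleting the primes of that block. Both $\Lambda_{m^E}$ and $\Lambda_{m^{E'}}$ lie in $\Lambda_{m^\circ}$, which has covolume at least $N^{3-\lambda-4\epsilon_0}$ by regularity. Two short vectors span a parallelogram of area at most $2N^{4-2\lambda+2\eta}$. This is less than the covolume, because $2\eta+4\epsilon_0<\lambda-1$. So all short vectors in $\Lambda_{m^E}\cup\Lambda_{m^{E'}}$ are parallel.

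Changing one block at a time, we conclude that the short vectors of $\Lambda_m$ and $\Lambda_{m'}$ all lie on one line. Let $z=(z_1,z_2,z_3)$ be a primitive integer vector on it. Up to sign, $z$ is determined by $m$ alone. For some positive integer $k$, the vector $kz$ is short and lies in $\Lambda_{m'}$.

If some $z_i$ were zero, the other two entries would be $\pm1$. Then $k\geq |m'|/m_i'\geq N^{2-\lambda+a_i-2\epsilon_0}$, and $kz$ would not be short. So $n=|z_1z_2z_3|$ lies between $1$ and $N^3$. The $m_i'$ are pairwise coprime and each divides $kn$. Therefore
$$
\gcd(|m'|,n)\geq |m'|/k\geq N^{1-\eta-3\epsilon_0}>N^{\epsilon_0}.
$$
But $n$ depends only on $m$, which is independent of $m'$. By Lemma \ref{tailLem} the event has probability at most $e^{-\epsilon_0H/2}$, and \eqref{degEq} follows.
\end{proof}

\subsection{Lattice Lower and Upper Bounds}

The points of $\Lambda_m\cap P_m$ may be too sparse for us to sieve out squares of large primes. Fortunately such squares only make the radicals smaller, so we can leave them in. For a good pattern $m$, let $\mathcal{T}_m$ be the set of triples of non-zero coprime integers in $P_m$ whose pattern agrees with $m$ at all primes $p\leq N^{\epsilon_0}$. Since $r(m)\leq N^{\epsilon_0}$, we have:
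\begin{itemize}
\item every element of $\mathcal{T}_m$ is a solution and lies in $\Lambda_m$;
\item every solution with pattern $m$ lies in $\mathcal{T}_m$;
\item the sets $\mathcal{T}_m$ for different good patterns are disjoint.
\end{itemize}

\begin{lem}\label{sieveLem}
For good $m$ we have $|\mathcal{T}_m|=(1+O(1/L))\,\delta(m)\area(P_m)$.
\end{lem}
\begin{proof}
The lattice $\Lambda_m$ has covolume at most $N^{3-\lambda+4\epsilon_0}$ and no short vector. So the vectors of a reduced basis have length $O(N^{1-\eta+4\epsilon_0})$. By regularity, $P_m$ contains all $t\in\Pi$ with $\max|t_i|\leq N^{1-\eta/4}$. It follows that $N^{-\eta/2}P_m$ contains a basis of $\Lambda_m$, and that $w(m)\geq N^{\lambda-1-3\eta/4}$.

At a prime $p\leq N^{\epsilon_0}$, membership in $\mathcal{T}_m$ imposes the following condition on a point $(A_1,A_2,A_3)$ of $\Lambda_m$.
\begin{itemize}
\item If $p\mid m_i$, then $v_p(A_i)=v_p(m_i)+1$ and $p$ divides neither of the other entries. This holds for a proportion $(1-1/p)^2$ of the classes modulo $p\Lambda_m$.
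\item If $p\nmid r(m)$, then $p$ does not divide all three entries and $p^2$ divides none. This holds for a proportion $1-p^{-2}-3p^{-2}(1-1/p)=1-4p^{-2}+3p^{-3}$ of the classes modulo $p^2\Lambda_m$.
\end{itemize}
Either condition forces all entries to be non-zero.

Let $Q=r(m)\prod_{p\leq\epsilon_0L}p^2\leq N^{4\epsilon_0}$. Applying Lemma \ref{countLem} to the cosets of $Q\Lambda_m$, we find that the number of points of $\Lambda_m\cap P_m$ satisfying the conditions at all $p\mid Q$ is
$$
T_0=(1+O(1/L))\,\delta(m)\area(P_m).
$$
Note that $T_0\gg w(m)/L^2$. For any other prime $p\leq N^{\epsilon_0}$, the same lemma applied to $p^2Q\Lambda_m$ shows that $O(T_0/p^2)$ of these points fail the condition at $p$. The total loss is $O(T_0/L)$.

It remains to remove the non-zero points whose entries are all divisible by a prime $p$ with $N^{\epsilon_0}<p\leq N$. Such points lie in $p\Lambda_m$. By the second part of Lemma \ref{countLem} and the absence of short vectors, there are $O(w(m)/p^2+N^{\lambda-1-\eta}/p)$ of them. Summing over $p$ gives $O(w(m)N^{-\epsilon_0})$, which is $O(T_0/L)$.
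\end{proof}

\begin{proof}[Proof of Theorem \ref{lowerThm}]
Lemmas \ref{goodLem} and \ref{sieveLem} give
\begin{equation}\label{goodSumEq}
\sum_{m\text{ good}}|\mathcal{T}_m|=(1+O(1/L))M(N).
\end{equation}
The left side is at most $S_{a,b,c}(N)$. The size of $M(N)$ was found in Lemma \ref{sizeLem}.
\end{proof}

The same lemmas give the first part of the upper bound.

\begin{prop}\label{latticeProp}
Let $\mathcal{M}$ be a finite set of patterns. The number of solutions with pattern in $\mathcal{M}$ is at most $(1+O(1/L))M(N)+O(|\mathcal{M}|)$.
\end{prop}
\begin{proof}
For the good patterns use \eqref{goodSumEq}. For the others use \eqref{crudeEq} and Lemma \ref{goodLem}.
\end{proof}

\section{Large Square Divisors}\label{squareSec}

Following \cite{kane}, write $|n|=T(n)S(n)^2$ with $T(n)$ squarefree, and let $u(n)$ be the product of the primes dividing $n$ exactly once. In this section a \emph{triple} consists of non-zero coprime integers with $A+B+C=0$ and $|A|,|B|,|C|\leq N$. The conditions on the radicals are not used until the proof of Theorem \ref{upperThm}.

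\subsection{Points on Conics}

Let $T_1,T_2,T_3$ be pairwise coprime positive integers. A theorem of Heath-Brown \cite[Theorem 2]{HB} shows that $\pm T_1y_1^2\pm T_2y_2^2\pm T_3y_3^2=0$ has
\begin{equation}\label{conicEq}
O\left(d_3(T_1T_2T_3)\left(1+\sqrt{\frac{R_1R_2R_3}{T_1T_2T_3}}\right)\right)
\end{equation}
primitive solutions with $|y_i|\leq R_i$. Here $d_k$ is the $k$-fold divisor function. The next bound is Kane's argument \cite[Section 3]{kane} with the logarithms made explicit.

\begin{prop}\label{conicProp}
There are $O(NL^9)$ triples with $S(A)S(B)S(C)>N$.
\end{prop}
\begin{proof}
Place $S(A),S(B),S(C)$ in dyadic intervals $(R_i/2,R_i]$, which can be done in $O(L^3)$ ways. Then $R=R_1R_2R_3>N$, and the squarefree parts satisfy $T_i\leq 4N/R_i^2$. Summing \eqref{conicEq} over the $T_i$ gives $O(L^6(N^3R^{-2}+N^{3/2}R^{-1/2}))=O(NL^6)$.
\end{proof}

We also recall a classical bound for affine conics (see \cite[Lemma 3.5]{VW}). If $x_1,x_2,A$ are non-zero integers of size at most $N$, then
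\begin{equation}\label{pellEq}
\#\{1\leq y_1,y_2\leq N:\ x_1y_1^2+x_2y_2^2=-A\}\ll N^\epsilon .
\end{equation}
If $S(B)S(C)\geq V$ then $T(B)T(C)\leq N^2/V^2$. So for each fixed $A$,
\begin{equation}\label{largeVEq}
\#\{\text{triples with } S(B)S(C)\geq V\}\ll N^{2+\epsilon}V^{-2}.
\end{equation}

\subsection{Character Sums}

Next we average over $A$. The method is a standard one for sequences in arithmetic progressions. It rests on the fourth moment bound
\begin{equation}\label{fourthEq}
\sum_{\substack{\chi\bmod q\\ \chi\neq\chi_0}}\Big|\sum_{n\leq X}\chi(n)\Big|^4\ll q^{1+\epsilon}X^2,
\end{equation}
which holds for every modulus $q$ and every $X\geq 1$ by Cochrane and Shi \cite{CS}.

\begin{prop}\label{charProp}
Let $\cA$ be any set of non-zero integers in $[-N,N]$, and let $V\geq 1$. The number of triples with $A\in\cA$ and $V\leq S(B)S(C)<2V$ is
$$
O\left(N^\epsilon\left(|\cA|NV^{-1}+|\cA|N^{1/2}+|\cA|^{1/2}N^{1/2}V^{1/4}\right)\right).
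$$
\end{prop}
\begin{proof}
By symmetry we may assume that $S(C)\leq S(B)$. Fix the sign of $B$, and fix dyadic intervals $(D/2,D]$ for $d=S(C)$ and $(Y/2,Y]$ for $y=S(B)$. Then $D\leq Y$ and $DY\asymp V$, so $D\ll V^{1/2}$. We have $B=\pm xy^2$ with $1\leq x\leq X=4N/Y^2$, and
$$
A\equiv\mp xy^2\pmod{d^2},\qquad \gcd(Axy,d)=1 .
$$
The numbers $A,x,y$ determine the triple. Put
$$
F(\chi)=\sum_{A\in\cA}\chi(A),\qquad G(\chi)=\sum_{x\leq X}\chi(x)\sum_{y\leq Y}\chi^2(y).
$$
By orthogonality, the number of triples is at most
\begin{equation}\label{charEq}
\sum_{D/2<d\leq D}\frac{1}{\varphi(d^2)}\sum_{\chi\bmod d^2}|F(\chi)G(\chi)| .
\end{equation}
For each $d$ there are $O(N^\epsilon)$ characters with $\chi^2=\chi_0$. Together they contribute $O(N^\epsilon|\cA|XY/D)=O(N^{1+\epsilon}|\cA|/V)$.

For the remaining characters both $\chi$ and $\chi^2$ are non-principal, and the map $\chi\mapsto\chi^2$ is $O(N^\epsilon)$-to-one. So Cauchy--Schwarz and \eqref{fourthEq} give
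$$
\sum_d\frac{1}{\varphi(d^2)}\sum_{\chi^2\neq\chi_0}|G(\chi)|^2\ll N^\epsilon DXY\ll N^{1+\epsilon}.
$$
On the other hand, orthogonality and the divisor bound give
\begin{align*}
\sum_d\frac{1}{\varphi(d^2)}\sum_{\chi}|F(\chi)|^2
&\leq\#\{(d,A,A'):\ d\leq D,\ A,A'\in\cA,\ d^2\mid A-A'\}\\
&\ll D|\cA|+N^\epsilon|\cA|^2 .
\end{align*}
Applying Cauchy--Schwarz to the rest of \eqref{charEq}, and recalling that $D\ll V^{1/2}$, we obtain the last two terms of the bound.
\end{proof}

\subsection{Points on Cubics}

When $a$ is small there is little to gain by averaging, and we treat each $A$ separately.

\begin{prop}\label{cubicProp}
Fix $A$ with $0<|A|\leq N$, and let $V\geq N^{1/2}$. The number of triples with $S(B)S(C)\geq V$ is
$$
O\left(N^\epsilon\left(N^{1/2}+u(A)^{1/3}NV^{-2/3}\right)\right),
$$
uniformly in $A$.
\end{prop}

Write $B=x_1y_1^2$ and $C=x_2y_2^2$ with $y_1=S(B)$ and $y_2=S(C)$, so that
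\begin{equation}\label{mainEq}
x_1y_1^2+x_2y_2^2=-A .
\end{equation}
Both $x=(x_1,x_2)$ and $y=(y_1,y_2)$ are primitive vectors, and all four entries are coprime to $A$.

For bounded $A$, Reuss \cite{reuss} treated \eqref{mainEq} by the approximate determinant method of Heath-Brown \cite{HBn}. The point there is that $-x_2/x_1$ is very close to $(y_1/y_2)^2$. Our $A$ may be as large as $N$, but when $u(A)$ is small the two ratios are close $p$-adically instead. We use this to place the vector
$$
z=(x_1y_1,\,x_1y_2,\,x_2y_1,\,x_2y_2)
$$
on one of a small number of hyperplanes. Heath-Brown \cite{HBsq} uses a congruence modulo a cube in a similar way to count square-full solutions. The following slicing lemma is a form of the one in Section 2 of that paper.

\begin{lem}\label{sliceLem}
Let $\Gamma$ be a lattice in $\R^4$, and let $\mathcal{B}$ be a convex body symmetric about the origin. Then $\Gamma\cap\mathcal{B}$ is covered by $O(1+(\vol(\mathcal{B})/\covol(\Gamma))^{1/3})$ hyperplanes through the origin.
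\end{lem}
\begin{proof}
We may assume that $\Gamma\cap\mathcal{B}$ spans $\R^4$. By Minkowski's second theorem, in a reduced basis its points have coordinates $|n_i|\leq B_i$, where $B_i\geq1$ and $\prod B_i\ll\vol(\mathcal{B})/\covol(\Gamma)$. By continuity there is an $R\geq 1$ with $\prod\max(1,R/B_i)=10R$. This $R$ satisfies $R^3\leq 10\prod B_i$.

There are at least $10R$ integer vectors $h$ with $0\leq h_i\leq R/B_i$, while for a given point $\sum h_in_i$ takes at most $8R+1$ values. So $\sum h_in_i=0$ for some non-zero $h$ with $|h_i|\leq R/B_i$. There are $O(R)$ such $h$.
\end{proof}

\begin{lem}\label{coverLem}
The vectors $z$ of the triples in Proposition \ref{cubicProp} are covered by $O(N^\epsilon(N^{1/2}+u(A)^{1/3}NV^{-2/3}))$ hyperplanes through the origin.
\end{lem}
\begin{proof}
Fix dyadic intervals $X_i/2<|x_i|\leq X_i$ and $Y_i/2<y_i\leq Y_i$. Let $N_0=\max_i X_iY_i^2\leq 8N$ and $W=X_1X_2Y_1Y_2$. Then $W\leq N_0^2/V$ and $|A|\leq 2N_0$.

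For a parameter $\tau$, consider
\begin{align*}
\ell_0&=x_1y_2, & \ell_2&=(\tau^2x_1+x_2)(y_1-\tau y_2),\\
\ell_1&=x_1(y_1-\tau y_2), & \ell_3&=\tau^2x_1(3y_1-\tau y_2)+x_2(3\tau y_2-y_1).
\end{align*}
These are linear forms in $z$ with determinant $\pm2\tau$. The last comes from a Pad\'e approximation, of the kind used for gaps between squarefree numbers since Halberstam and Roth \cite{HR}. Expanding and using \eqref{mainEq}, one finds that
\begin{align}
y_2^2(\tau^2x_1+x_2)&=-A-x_1(y_1-\tau y_2)(y_1+\tau y_2),\label{idOne}\\
y_2^2\,\ell_3&=x_1(y_1-\tau y_2)^3-A(3\tau y_2-y_1).\label{idTwo}
\end{align}
We use these identities twice, with unrelated values of $\tau$.

First let $s=S(A)$ and $q=|A|/u(A)$, so that $s^2\mid q$ and $q\mid s^3$. There is an integer $1\leq\tau\leq s$, coprime to $s$, with $y_1\equiv\tau y_2\pmod s$. By \eqref{idOne} and \eqref{idTwo}, $z$ lies in the lattice $\Gamma\subseteq\Z^4$ defined by
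$$
s\mid\ell_1,\qquad s^2\mid\ell_2,\qquad q\mid\ell_3 .
$$
The image of $\Z^4$ under $(\ell_1,\ell_2,\ell_3)$ in $\Z/s\times\Z/s^2\times\Z/q$ has index dividing both $2\tau$ and $s^3q$. This index is therefore at most $2$, and $\covol(\Gamma)\geq s^3q/2$. There are at most $s$ choices for $\Gamma$.

Next we claim that, for some $\rho\leq1$ with $\rho^3\asymp|A|/N_0$, the vector $z$ lies in one of $O(1/\rho)$ symmetric convex bodies of volume $O(\rho^6W^2)$. If $|A|\geq N_0/16$, take $\rho=1$ and the box $|x_iy_j|\leq X_iY_j$. Otherwise $X_1Y_1^2\asymp X_2Y_2^2\asymp N_0$, and we take $\rho=(|A|/N_0)^{1/3}$. One of $O(1/\rho)$ real numbers $\tau\asymp Y_1/Y_2$ satisfies $|y_1-\tau y_2|\leq\rho Y_1$. For this $\tau$, \eqref{idOne} and \eqref{idTwo} give
$$
\ell_0\ll X_1Y_2,\qquad \ell_1\ll\rho X_1Y_1,\qquad \ell_2\ll\rho^2X_2Y_1,\qquad \ell_3\ll\rho^3X_2Y_1 .
$$
These inequalities define a body of volume $O(\rho^6X_1^2X_2^2Y_1^3Y_2/\tau)=O(\rho^6W^2)$, as claimed.

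Apply Lemma \ref{sliceLem} to each lattice and each body. The total number of hyperplanes is
$$
\ll\frac{s}{\rho}\left(1+\left(\frac{\rho^6W^2}{s^3q}\right)^{1/3}\right)=\frac{s}{\rho}+W^{2/3}\left(\frac{\rho^3}{q}\right)^{1/3}.
$$
Here $s/\rho\leq(|A|/\rho^3)^{1/2}\ll N^{1/2}$. Also $\rho^3/q\asymp u(A)/N_0$, so the second term is $O(u(A)^{1/3}N_0V^{-2/3})$.
\end{proof}

Call a triple \emph{special} if $-B/A=t^2(3-2t)$ for some rational number $t$.

\begin{lem}\label{planeLem}
Fix $A$. There are $O(N^{1/3})$ special triples. A hyperplane through the origin contains the vectors $z$ of only $O(N^\epsilon)$ non-special triples with $y_1y_2\geq N^{1/2}$.
\end{lem}
\begin{proof}
Let $t=j/k$ in lowest terms with $k>0$, so that $-B/A=j^2(3k-2j)/k^3$. The greatest common divisor $d$ of this numerator and denominator is coprime to $j$. It divides $3k-2j$ and $k^3$, hence $8j^3$, hence $8$. So $k^3=d|A|$ leaves $O(1)$ values of $k$, all $O(N^{1/3})$. Then $|j^2(3k-2j)|\leq 8N$ forces $j\ll N^{1/3}$. This proves the first claim.

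The vectors $z$ on a given hyperplane are integer vectors of size $N^{O(1)}$ that span a proper subspace. By Cramer's rule they satisfy a common relation
$$
x_1g_2(y)=x_2g_1(y),
$$
where $g_1,g_2$ are integral linear forms, not both zero, with coefficients $N^{O(1)}$.

Suppose that $g_1$ and $g_2$ are linearly dependent. Then the relation factors, so that either $x$ or $y$ is determined up to sign. In the first case apply \eqref{pellEq}. In the second, $B$ is determined modulo $(y_1y_2)^2\geq N$, which leaves $O(1)$ triples.

Now suppose that they are independent. As $x$ is primitive, $(g_1(y),g_2(y))=h(x_1,x_2)$ for a non-zero integer $h$. As $y$ is primitive, $h$ divides $\det(g_1,g_2)$. So there are $O(N^\epsilon)$ values of $h$. For each of them, $y$ determines $x$ and solves
$$
f(y)=-hA,\qquad\text{where } f(y)=g_1(y)y_1^2+g_2(y)y_2^2 .
$$
The coefficients of the cubic form $f$ are those of $g_1$ and $g_2$, so $f\neq 0$.

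If $f$ is irreducible, we use the theorem of Bombieri and Schmidt \cite{BS}. It bounds the number of primitive solutions of $f(y)=n\neq 0$ by an absolute constant times $3^{\omega(n)}$, where $\omega(n)$ is the number of distinct prime factors of $n$. Here that is $O(N^\epsilon)$.

If $f=\ell g$ with integral forms $\ell$ linear and $g$ not proportional to $\ell^2$, then $\ell(y)$ is one of the $O(N^\epsilon)$ divisors of $hA$. On each resulting line $g$ is non-constant, so the line contains at most two solutions.

Finally, let $f$ be a multiple of $(\alpha_1y_1+\alpha_2y_2)^3$. Since $hB=g_1(y)y_1^2$ is the sum of the terms of $f$ in $y_1^3$ and $y_1^2y_2$, we get $-B/A=t^3+3t^2(1-t)$ with $t=\alpha_1y_1/(\alpha_1y_1+\alpha_2y_2)$. So the triple is special.
\end{proof}

Proposition \ref{cubicProp} follows at once from Lemmas \ref{coverLem} and \ref{planeLem}. We can now assemble the upper bound.

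\begin{proof}[Proof of Theorem \ref{upperThm}]
In view of Theorem \ref{lowerThm}, it suffices to show that
$$
S_{a,b,c}(N)\leq(1+O(1/L))M(N)+O(\mathcal{E})
$$
for each of the three choices
$$
\mathcal{E}=NL^9,\qquad \mathcal{E}=N^{a+1/2+\epsilon}+N^{(6+5a)/9+\epsilon},\qquad \mathcal{E}=N^{a+3/5+\epsilon}.
$$
Indeed, the smaller of the last two is $O(N^{a+\beta(a)-1+\epsilon})$.

For the first choice, Proposition \ref{conicProp} lets us assume that $n=S(A)S(B)S(C)$ is at most $N$. The pattern is determined by $n$ together with the following data for each $p\mid n$: which of $A,B,C$ it divides, and the parity of its exponent there. So there are at most $\sum_{n\leq N}d_6(n)\ll NL^5$ patterns, and Proposition \ref{latticeProp} applies.

For the other two choices, recall that $O(N^\epsilon)$ integers up to $N$ have any given radical \cite[Proposition 6]{kane}. Thus the set $\cA$ of possible values of $A$ has $O(N^{a+\epsilon})$ elements. Likewise, for $1\leq R\leq N^3$, the solutions have only $O(RN^\epsilon)$ different patterns with $r(m)\leq R$. The pattern of a solution satisfies
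\begin{equation}\label{radEq}
r(m)\leq\frac{\rad(A)}{u(A)}\,S(B)S(C)\leq\frac{N^aS(B)S(C)}{u(A)} .
\end{equation}

Consider the second choice. By \eqref{radEq}, the solutions with $S(B)S(C)\leq N^{1/2}$ have $O(N^{a+1/2+\epsilon})$ patterns, so Proposition \ref{latticeProp} handles them. Split the others into $O(L)$ ranges $V\leq S(B)S(C)<2V$ with $V\geq N^{1/2}$. By Proposition \ref{charProp} and \eqref{largeVEq}, each range contributes
$$
\ll N^{a+1/2+\epsilon}+N^\epsilon\min\left\{N^{(a+1)/2}V^{1/4},\ N^{a+2}V^{-2}\right\}.
$$
The minimum is at most the geometric mean of its entries with weights $8/9$ and $1/9$. That mean is $N^{(6+5a)/9}$.

Consider the third choice. By \eqref{radEq}, the solutions with $S(B)S(C)\leq u(A)N^{3/5}$ have $O(N^{a+3/5+\epsilon})$ patterns, and we again use Proposition \ref{latticeProp}. For each $A\in\cA$, Proposition \ref{cubicProp} with $V=u(A)N^{3/5}$ shows that there are $O(N^{3/5+\epsilon})$ other solutions. Summing over $A$ completes the proof.
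\end{proof}

\section{Conclusion}

The lower bound in Conjecture \ref{mainConj} now holds with the predicted main term for all $a+b+c>1$. Corollary \ref{mainCor} shows that this main term is correct on an open set of parameters extending down to $a+b+c=8/5$.

We have not proved the upper bound in the whole range. In particular, our arguments do not improve the exponent in \eqref{kaneEq} when $a\geq 1/2$. For $3/8\leq a<1/2$, the line $b+c=3/2$ appears to be the limit of our approach. Heuristically, when $b,c\geq 1/2$ there are $N^{\lambda-1+o(1)}$ solutions for which $r(m)$ is about $N^{a+2-b-c}$. Below this line their patterns outnumber them, so they can neither be counted one lattice at a time nor discarded with a power saving. For $a<3/8$, reaching the line would follow from replacing the exponent $3/5$ obtained from Proposition \ref{cubicProp} by $1/2$.

\end{document}
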